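# The self-energy of many electrons in non-relativistic QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading large-cutoff asymptotics of the ground state energy of $N$ fermions coupled to the quantized radiation field, with the sharp constant and uniformly in $N$. This closes the gap between the bounds $N\Lambda^{3/2}$ and $N\Lambda^{12/7}$ of Lieb and Loss. It also answers their question whether free fermions bind: they do, even with Coulomb repulsion. The field estimate uses an Itô energy identity similar to the one that Matte and Møller used for the Nelson model. As a complement, we lower the known upper bound on the self-energy exponent of a Pauli electron from $3/2$ to $4/3$.

## 1. Problem and results

Fix $\alpha>0$, $U\ge0$ and the number $q\ge1$ of spin states. On $\bigwedge^NL^2(\mathbb R^3;\mathbb C^q)\otimes\mathcal F$, with $\mathcal F$ the photon Fock space, let

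$$H_N=\sum_{j=1}^N\tfrac12\big(p_j+\sqrt\alpha A_\Lambda(x_j)\big)^2+\sum_{i<j}\frac U{|x_i-x_j|}+H_f,$$

where $H_f=d\Gamma(|k|)$ and

$$A_\Lambda(x)=\sum_{r=1,2}\int_{|k|\le\Lambda}\frac{\varepsilon_r(k)}{(2\pi)^{3/2}\sqrt{2|k|}}\big(e^{ikx}a_r(k)+e^{-ikx}a_r^*(k)\big)\,dk .$$

Write $E_N=\inf\sigma(H_N)$ and $\Sigma=(6\pi^2)^{-4/7}\alpha^{2/7}\Lambda^{12/7}$.

### Known results

For $U=0$ and large $\Lambda$, Lieb and Loss [LL, Theorem 1.4] obtained

$$c\,\alpha^{1/2}\Lambda^{3/2}N\le E_N\le C\alpha^{2/7}\Lambda^{12/7}N .$$

They argued that a correct theory should have $E_N=NE_1$, and left open whether this holds.

For $N=1$, Bach and Hach [BH] reduced the minimum over product states to the number

$$F_1=\inf\{\tfrac12\|\nabla\phi\|_2^2+\|\phi\|_1:\|\phi\|_2=1\}.$$

Futakuchi [F] recently proved $E_1\sim\Sigma F_1$, where $F_1=4.9646\ldots$. Giving each particle the share $H_f/N$ and rescaling yields $E_N(\Lambda)\ge N^{-1}E_1(N\Lambda)$. The best available lower bound for fermions was therefore of order $\max(N\Lambda^{3/2},N^{5/7}\Lambda^{12/7})$.

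### New results

Define

$$F_N=\inf_{\psi,a}\Big\{\tfrac12\sum_j\|(p_j+a(x_j))\psi\|^2+\int\sqrt{\rho_\psi}\Big\}.\tag{1}$$

Here $\psi$ is a normalized, antisymmetric, compactly supported $H^1$ function, and $\rho_\psi$ is its one-particle density, of mass $N$. The classical vector potential $a$ is smooth and costs no energy. For $N=1$ the diamagnetic inequality allows $a=0$, so the two definitions of $F_1$ agree.

**Theorem 1.**
$$\lim_{\Lambda\to\infty}\ \sup_{N\ge1}\Big|\frac{E_N}{\Sigma F_N}-1\Big|=0 .$$

**Theorem 2.**

(a) There are $c>0$ and $\Lambda_0$ such that $E_N\le(1-c)NE_1$ for all $N\ge2$ and $\Lambda\ge\Lambda_0$.

(b) As $N,\Lambda\to\infty$ in any manner, $E_N/(N\Sigma)$ tends to $e_\infty=\inf_NF_N/N$. Moreover,

$$(3/4)^{1/7}e_{\rm TF}\le e_\infty\le e_{\rm TF}:=7\cdot10^{-3/7}4^{-4/7}(6\pi^2/q)^{2/7}.\tag{2}$$

For $q=2$, the limit of $E_N/(NE_1)$ thus lies between $0.60$ and $0.63$.

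The main new estimate is the lower bound in Theorem 1. Part (a) of Theorem 2 needs only trial states and the lower bound for $N=1$. I do not determine $e_\infty$ in closed form, or whether $a=0$ is optimal in (1).

The Hamiltonian $H_N$ has no Zeeman term. For

$$E^{\rm P}=\inf\sigma\big(\tfrac12[\sigma\cdot(p+\sqrt\alpha A_\Lambda)]^2+H_f\big),$$

the best bounds I know are $c\Lambda\le E^{\rm P}\le C\Lambda^{3/2}$ [LL, Theorem 1.7]. An independent construction shows that $3/2$ is not the true exponent.

**Theorem 3.** For every $\eta>0$ and all large $\Lambda$, $E^{\rm P}\le\Lambda^{4/3+\eta}$.

I do not prove a matching lower bound for $E^{\rm P}$.

### Method and credit

Matte and Møller [MM, §§3.6, 4.3] obtain the optimal $N$-dependence in the Nelson model as follows. They apply Itô's formula to the squared norm of a damped field process. The martingale in this identity has a bracket controlled by the same norm, so an exponential martingale estimate closes. In Section 4 we apply a similar argument to the Euclidean photon field, simultaneously in arbitrarily many spatial cells. The Itô correction produces the sharp constant.

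The outcome is a Hardy inequality in field space. Such inequalities appear pointwise in [LL] and blockwise in [F]. Combining them with magnetic estimates on cubes, and charging irregular fields to $H_f$, is also the scheme of [F]. That proof passes from $\psi$ to $|\psi|$, which loses the Pauli principle, and it confines the particle to one box. Lemma 7 and the localization in Section 6 remove these two obstacles.

## 2. Set-up

Put

$$\tau=1/\Lambda,\qquad \epsilon=\alpha/\Lambda=L^{-7},\qquad \nu=1/(3\pi^2),\qquad b=\sqrt\epsilon\,\nu/2 .$$

Then $\Sigma=\Lambda^2b^{4/7}$. After scaling lengths by $\Lambda$ and discarding the uncoupled photons, $E_N=\Lambda^2\inf\sigma(h_N)$, where

$$h_N=\sum_j\tfrac12(p_j+A(x_j))^2+\sum_{i<j}\frac{U\tau}{|x_i-x_j|}+\tau H_f,\qquad A=\sqrt\alpha A_1 .$$

Let $\omega=|p|$. Let $P$ be the projection in $L^2(\mathbb R^3;\mathbb R^3)$ onto the space $\mathfrak h$ of divergence-free fields with Fourier support in the unit ball. Its trace per unit volume is $\nu$.

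We use the Schrödinger representation $\mathcal F=L^2(\mu)$. There $A$ is a stationary centered Gaussian field with smooth samples, and $B=\operatorname{curl}A$. The variable $A(f)=\int A\cdot f=A(Pf)$ has variance $\frac\alpha2\|\omega^{-1/2}Pf\|^2$. Also

$$\langle\Phi,H_f\Phi\rangle=\tfrac\alpha2\,\mathbb E\|\mathrm D\Phi\|^2,$$

where the gradient $\mathrm D$ is defined by $\mathrm DA(f)=Pf$ and the chain rule. Polynomials in the $A(f)$, with $f$ Schwartz and with coefficients in $C_c^\infty$, form a form core.

The semigroup $e^{-t\tau H_f}$ belongs to the stationary, reversible Ornstein–Uhlenbeck process

$$dA_t(f)=-\tau A_t(\omega Pf)\,dt+\sqrt\epsilon\,dW_t(Pf),\tag{3}$$

where $W$ is a cylindrical Brownian motion on $\mathfrak h$.

We need two standard facts. First, suppose that $g_x\in\mathfrak h$ satisfy $\int\langle g_x,f\rangle^2dx\le c^2\|f\|^2$ for all $f$. Then

$$\int A(\omega g_x)^2dx\le2\alpha c^2H_f+\alpha\int\|g_x\|^2dx,\tag{4}$$

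and likewise for sums. This follows from $(a+a^*)^2\le4a^*a+2[a,a^*]$ and monotonicity of $d\Gamma$.

Second, let $a$ be a real Schwartz field with Fourier support in the unit ball. A Weyl shift by $Pa$ and a gauge transformation replace $A$ by $A+a$ in the kinetic energy. They replace $H_f$ by

$$H_f+\alpha^{-1}A(\omega^2Pa)+(2\alpha)^{-1}\|\omega Pa\|^2\le2H_f+\alpha^{-1}\|\omega a\|^2.\tag{5}$$

## 3. The limit problem

By mollification and cutoff, we may take $\psi$ and $a$ in $C_c^\infty$ in (1). By dilation, a coefficient $\beta$ in front of $\int\sqrt\rho$ changes the infimum to $\beta^{4/7}F_N$.

**Lemma 4.** We have $F_{N+M}\le F_N+F_M$ and $F_N/N\to e_\infty$. The bounds (2) hold, and $F_2<2F_1$.

*Proof.* Trial pairs with disjoint supports give subadditivity. Fekete's lemma gives the limit.

Let $c_{\rm TF}=\frac3{10}(6\pi^2/q)^{2/3}$, so that $e_{\rm TF}=\min_{r>0}(c_{\rm TF}r^{2/3}+r^{-1/2})$. Fill the lowest $N$ Dirichlet states of a cube of volume $N/r$. Weyl's law and $\int\sqrt\rho\le Nr^{-1/2}$ give $e_\infty\le e_{\rm TF}$.

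Read and Schulz [RS] prove the one-dimensional, operator-valued Lieb–Thirring inequality for eigenvalue sums, with $2/\sqrt3$ times the semiclassical constant. Gauge away $a_1$ and apply it in $x_1$. Then apply the magnetic inequality with exponent $3/2$ and semiclassical constant [LW] in $(x_2,x_3)$. In dual form the result is

$$\tfrac12\sum_j\|(p_j+a(x_j))\psi\|^2\ge(3/4)^{1/3}c_{\rm TF}\int\rho_\psi^{5/3}.$$

Minimizing pointwise in $\rho_\psi$ gives the lower bound in (2). Theorem 1 uses only $e_\infty>0$, for which the usual magnetic Lieb–Thirring inequality suffices.

After optimization over dilations, $F_1$ is the problem of the sharp constant in Nash's inequality. By [CL] it has a continuous minimizer $\phi\ge0$ that is positive exactly on an open ball. Take two translates $\phi_1,\phi_2$ whose balls overlap slightly. Let $S=\int\phi_1\phi_2>0$, and let $m$ be the supremum of $\phi_1+\phi_2$ on the overlap.

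Their normalized Slater determinant, with equal spins, has kinetic energy $\|\nabla\phi\|^2+O(S)$. Its density is at most $(\phi_1^2+\phi_2^2)/(1-S^2)$. Since $u+v-\sqrt{u^2+v^2}\ge uv/(u+v)$ for $u,v>0$,

$$F_2\le2F_1+CS-S/m .$$

As the overlap shrinks, $m\to0$. Hence $F_2<2F_1$. ∎

## 4. The field estimate

Fix $0<\delta<1/12$. We choose a large cell size $\ell$ and then let $L\to\infty$. In Sections 4–6, constants $C$ may depend on $\alpha$ and $\delta$, and constants $C_\ell$ also on $\ell$. None depends on $L$, on $N$, or on the number of cells.

### Wave packets

Let $Q_z=\ell(z+[0,1]^3)$ for $z\in\mathbb Z^3$. Choose $\chi\in C_c^\infty((0,1)^3)$ with $0\le\chi\le1-\delta$ and $\int\chi^2\ge1-3\delta$. Put $\chi_z(x)=\chi(x/\ell-z)$.

Consider the real, $\ell$-periodic, divergence-free fields with wave numbers in $[\delta,1-\delta]$. The operator curl is symmetric on this finite-dimensional space. Choose a basis $e_1,\dots,e_n$, orthonormal on a period cell, with $\operatorname{curl}e_i=\lambda_ie_i$. Then $\delta\le|\lambda_i|\le1-\delta$. Define

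$$f_{zi}=\lambda_i^{-1}\operatorname{curl}(\chi_ze_i),\qquad \kappa=\tfrac12\sum_i\|Pf_{zi}\|^2-1 .$$

The number $\kappa$ does not depend on $z$.

**Lemma 5.** For large $\ell$ and all finitely supported $(c_{zi})$:

(i) $\|\sum c_{zi}f_{zi}\|\le|c|$.

(ii) $n\le\ell^3$ and $(1-6\delta)\nu/2\le\kappa/\ell^3\le1$.

(iii) $\omega Pf_{zi}=|\lambda_i|Pf_{zi}+\omega g_{zi}$, where $g_{zi}\in\mathfrak h$ and $\|\sum c_{zi}g_{zi}\|\le C|c|/\ell$.

*Proof.* Put $v_z=\sum_ic_{zi}e_i$, $J_0c=\sum_z\chi_zv_z$ and $Jc=\sum c_{zi}f_{zi}$. Then $\|J_0\|\le1-\delta$, and the product rule gives $\|J-J_0\|\le C/\ell$. This proves (i).

Let $\lambda$ denote multiplication of $c_{zi}$ by $\lambda_i$. For $m\in C_c^\infty(0,\infty)$, the operator $m(\omega)$ has a Schwartz convolution kernel $K_m$, and

$$\big(m(\omega)J_0-J_0m(|\lambda|)\big)c=\int K_m(y)\sum_z\big(\chi_z(\cdot-y)-\chi_z\big)v_z(\cdot-y)\,dy .$$

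For fixed $y$, each summand is supported in two period cells, and at most two summands are nonzero at any point. The sum therefore has norm at most $C|y||c|/\ell$. Hence

$$\|m(\omega)J_0-J_0m(|\lambda|)\|\le C_m/\ell .$$

Take $m_0\in C_c^\infty(0,1)$ equal to $1$ on $[\delta,1-\delta]$, and apply this bound to $m_0(r)$ and $rm_0(r)$. With $I=1_{\{\omega\le1\}}$ we get

$$\|IJ_0-J_0\|+\|I(\omega J_0-J_0|\lambda|)\|\le C/\ell .$$

The $f_{zi}$ are divergence-free, so $PJ=IJ$. Thus (iii) holds with

$$\sum c_{zi}g_{zi}=\omega^{-1}\operatorname{curl}\,I(\omega J_0-J_0|\lambda|)\lambda^{-1}c .$$

We also have $\|Pf_{zi}-\chi_ze_i\|\le C/\ell$. Translation invariance of the span of the $e_i$ gives $\sum_i|e_i(x)|^2=n/\ell^3$. Counting lattice points gives $n/\ell^3\to\nu((1-\delta)^3-\delta^3)$. Hence $2\kappa/\ell^3$ tends to $\nu((1-\delta)^3-\delta^3)\int\chi^2$, which proves (ii). ∎

### The cost of a small field

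Let $\mathcal Z\subset\mathbb Z^3$ be any finite set, and let $\Omega=\bigcup_{z\in\mathcal Z}Q_z$. Sums over $z$ now run over $\mathcal Z$. Put

$$\xi_z=(A(f_{zi}))_{i\le n},\qquad s^2=\delta\ell^3L^{-2}.$$

Call $Q_z$ *regular* if $\|B\|_{C^{10}(Q_z)}\le L^2$. Set $y_z=\min(|\xi_z|,\ell^2/L)$ for regular cells, and $y_z=0$ otherwise.

**Proposition 6.** For $\ell$ large and then $L$ large, independently of $\mathcal Z$,

$$\sum_z\frac{\epsilon\kappa^2}{2(s^2+y_z^2)}\le(1+\delta)\tau H_f+\delta^3L^{-5}|\Omega| .$$

*Proof. Step 1: the energy identity.* Let $w_z=s^2+|\xi_z|^2$ and $r_{zi}=A(\omega g_{zi})$. Along the process (3), Itô's formula and Lemma 5(iii) give

$$dw_z=\Big[\epsilon(2\kappa+2)-2\tau\sum_i|\lambda_i|\xi_{zi}^2-2\tau\,\xi_z\cdot r_z\Big]dt+dm_z,$$

where $dm_z=2\sqrt\epsilon\sum_i\xi_{zi}\,dW(Pf_{zi})$. By Lemma 5(i), the brackets are controlled by the $w_z$ themselves. For bounded predictable $c_z$,

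$$d\Big[\int\sum_zc_z\,dm_z\Big]\le4\epsilon\sum_zc_z^2w_z\,dt.\tag{6}$$

*Step 2: the exponential martingale.* Define

$$\varphi=\prod_zw_z^{-\kappa/2},\qquad M_T=\frac\kappa2\int_0^T\sum_z\frac{dm_z}{w_z},\qquad Y=\sum_z\Big(\frac{\epsilon\kappa^2}{2w_z}-\tau\kappa-\frac{\tau\kappa|r_z|}{2s}\Big).$$

Apply Itô's formula to $\log w_z$, using (6) and $|\xi_z|/w_z\le1/(2s)$. This gives

$$-d\log\varphi\ \ge\ dM+\sum_z\frac{\epsilon\kappa^2}{2w_z}\,dt+Y\,dt\ \ge\ dM+\tfrac12d[M]+Y\,dt .$$

Since $e^{-M-[M]/2}$ is a supermartingale,

$$\mathbb E\Big[e^{\int_0^TY(A_t)dt}\,\frac{\varphi(A_T)}{\varphi(A_0)}\,\Big|\,A_0\Big]\le1.\tag{7}$$

The function $Y$ is bounded above and lies in $L^2(\mu)$, so the Feynman–Kac formula applies to $\tau H_f-Y$. For $G\in L^2(\mu)$,

$$2|G(A_0)G(A_T)|\le|G(A_0)|^2\frac{\varphi(A_T)}{\varphi(A_0)}+|G(A_T)|^2\frac{\varphi(A_0)}{\varphi(A_T)} .$$

By (7) and time reversal, $\langle G,e^{-T(\tau H_f-Y)}G\rangle\le\|G\|^2$. Therefore

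$$Y\le\tau H_f.\tag{8}$$

*Step 3: error terms.* By (4) and Lemma 5, $\sum_z|r_z|^2\le C\ell^{-2}(H_f+|\Omega|)$. Hence

$$\sum_z\frac{\tau\kappa|r_z|}{2s}\le\sum_z\Big(\tau\ell|r_z|^2+\frac{\tau\kappa^2}{16\ell s^2}\Big)\le\frac C\ell\big(\tau H_f+L^{-5}|\Omega|\big).$$

Also $\sum_z\tau\kappa\le CL^{-7}|\Omega|$.

The operators $\partial^\gamma\omega^{-1}\operatorname{curl}$ are bounded on $\mathfrak h$. So (4) gives $\int_\Omega|\partial^\gamma B|^2\le C(H_f+|\Omega|)$ for $|\gamma|\le12$. By the Sobolev embedding on each cell, the number $N_{\rm irr}$ of irregular cells in $\mathcal Z$ satisfies

$$N_{\rm irr}\le C_\ell L^{-4}(H_f+|\Omega|).$$

Finally, the definition of $y_z$ gives

$$\sum_z\frac1{s^2+y_z^2}\le\sum_z\frac1{w_z}+\frac{L^2|\mathcal Z|}{\ell^4}+\frac{N_{\rm irr}}{s^2}.$$

Combining these bounds with (8),

$$\sum_z\frac{\epsilon\kappa^2}{2(s^2+y_z^2)}\le\tau H_f+\Big(\frac C\ell+\frac{C_\ell}{L^2}\Big)\big(\tau H_f+L^{-5}|\Omega|\big).\qquad∎$$

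## 5. Extracting a potential from the kinetic energy

Keep $\ell$ fixed from now on. Define

$$h_z=\frac{y_z}{|\xi_z|}\sum_i\xi_{zi}f_{zi},$$

with $h_z=0$ if $y_z=0$. The next lemma changes the vector potential but leaves the wave function untouched. It is therefore compatible with antisymmetry.

**Lemma 7.** For large $L$, every smooth $A$ and every $\psi\in H^1(Q_z)$ satisfy, with norms in $L^2(Q_z)$,

$$\|(p+A-h_z)\psi\|^2+\ell^{-3}y_z^2\|\psi\|^2\le(1+\delta)\|(p+A)\psi\|^2+\delta L^{-2}\|\psi\|^2 .$$

*Proof.* Drop the index $z$. We may assume that $\|\psi\|=1$ and $y>0$, so $Q$ is regular. By construction, $h=\operatorname{curl}u$ with $u$ smooth and compactly supported inside $Q$. Moreover

$$\|u\|_\infty+\|h\|_\infty\le C_\ell/L,\qquad\|h\|_2\le y,\qquad\int u\cdot B=\int h\cdot A=y|\xi|\ge y^2 .$$

Put $k=\|(p+A)\psi\|$. The left side of the claim is at most $(k+C_\ell/L)^2+C_\ell L^{-2}$. The claim thus holds if $kL$ exceeds a suitable constant, and we may assume $k\le C_\ell/L$. The diamagnetic and Poincaré inequalities then give

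$$\big\||\psi|-\ell^{-3/2}\big\|_2+\big\||\psi|^2-\ell^{-3}\big\|_1\le C_\ell/L.\tag{9}$$

Let $\Pi=p+A$ and $j=\operatorname{Re}\bar\psi\,\Pi\psi$, so that $\|j\|_1\le k$. For smooth $\psi$,

$$\operatorname{curl}j=B|\psi|^2+\operatorname{Im}(\overline{\Pi\psi}\times\Pi\psi).$$

By density, every smooth field $u'$ compactly supported inside $Q$ satisfies

$$\Big|\int j\cdot\operatorname{curl}u'-\int u'\cdot B\,|\psi|^2\Big|\le\|u'\|_\infty k^2.\tag{10}$$

Put $\beta=\|B\|_{L^\infty(Q)}$. Using (9), and (10) with $u'=u$,

$$\|(\Pi-h)\psi\|^2=k^2-2\int h\cdot j+\int|h|^2|\psi|^2\le k^2-\ell^{-3}y^2+C_\ell(\beta+L^{-1})L^{-2}.$$

It remains to show, for each fixed $\eta>0$, that $\beta<\eta$ once $L$ is large. Suppose $\beta\ge\eta$. In the rest of the proof, constants may depend on $\ell$ and $\eta$. Interpolation on the cube and regularity give

$$\|\nabla B\|_\infty\le C\beta^{9/10}\|B\|_{C^{10}}^{1/10}\le C\beta L^{1/5}.$$

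Hence $Q$ contains a ball of radius $2r$, with $r=cL^{-1/5}$, on which $e\cdot B\ge\eta/2$ for some unit vector $e$. Let $0\le\zeta\le1$ be smooth, supported in this ball, and equal to $1$ on the concentric ball of radius $r$, with $|\nabla\zeta|\le C/r$. By (10) with $u'=\zeta e$,

$$\int\zeta|\psi|^2\le C(k/r+k^2)\le CL^{-4/5}.$$

On the other hand, (9) gives $\int\zeta|\psi|^2\ge(cr^{3/2}-C/L)^2\ge c'L^{-3/5}$. These bounds are incompatible for large $L$. ∎

## 6. The lower bound in Theorem 1

Drop the Coulomb term, which is nonnegative.

**Localization to a volume proportional to $N$.** Choose $d\in\ell\mathbb N$ with $L\le\sqrt\delta\,d\le2L$. Tile space by cubes $K$ of side $d$ that are unions of cells. For $X=(x_1,\dots,x_N)$ and each finite family $\mathcal S$ of these cubes, put

$$\theta_K(X)=\frac\pi2\max_j\Big(1-\frac{2\operatorname{dist}(x_j,K)}d\Big)_+,\qquad\Xi_{\mathcal S}=\prod_{K\in\mathcal S}\sin\theta_K\prod_{K\notin\mathcal S}\cos\theta_K .$$

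These functions are symmetric in the particles. Each $\theta_K$ is $\pi/d$-Lipschitz, and at most $8N$ of them are nonzero at any $X$. The vector $(\Xi_{\mathcal S})_{\mathcal S}$ is the tensor product of the unit vectors $(\cos\theta_K,\sin\theta_K)$. Therefore, almost everywhere,

$$\sum_{\mathcal S}\Xi_{\mathcal S}^2=1,\qquad\sum_{\mathcal S}|\nabla\Xi_{\mathcal S}|^2=\sum_K|\nabla\theta_K|^2\le8\pi^2N/d^2 .$$

If $\Xi_{\mathcal S}(X)\ne0$, then $|\mathcal S|\le8N$ and every particle lies in a cube of $\mathcal S$.

We apply the IMS formula, at a cost of at most $4\pi^2\delta NL^{-2}$. It then suffices to treat normalized antisymmetric states $\Psi$ supported in $\Omega^N$, where $\Omega$ is a non-random union of cells with

$$|\Omega|\le64\,\delta^{-3/2}NL^3 .$$

**Combining the estimates.** For each sample $A$, define

$$a=A-\sum_zh_z,\qquad v=\frac{s^2+y_z^2}{2\ell^3}\ \text{ on }Q_z .$$

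Let $\psi_A$ be the normalization of $\Psi(\cdot\,;A)$, when this is nonzero, and let $\rho_A$ be its density. Summing Lemma 7 over cells and particles gives

$$\frac{1+\delta}2\sum_j\|(p_j+A(x_j))\psi_A\|^2\ge\frac12\sum_j\|(p_j+a(x_j))\psi_A\|^2+\int_\Omega v\rho_A-\delta NL^{-2}.$$

Put $b'=\sqrt\epsilon\,\kappa/\ell^3\ge(1-6\delta)b$. Proposition 6 gives

$$(1+\delta)\tau H_f\ge\int_\Omega\frac{b'^2}{4v}-64\delta NL^{-2}.$$

Pointwise, $v\rho_A+b'^2/(4v)\ge b'\sqrt{\rho_A}$. The pair $(\psi_A,a)$ is admissible in (1). Averaging against $\|\Psi(\cdot\,;A)\|^2d\mu$ and including the localization error, we obtain

$$(1+\delta)\inf\sigma(h_N)\ge(1-6\delta)^{4/7}b^{4/7}F_N-110\,\delta NL^{-2}.$$

The required size of $L$ does not depend on $N$. Since $b^{4/7}=(\nu/2)^{4/7}L^{-2}$ and $F_N\ge e_\infty N$, the relative error is $O(\delta)$, uniformly in $N$. As $\delta$ is arbitrary, the lower bound follows. ∎

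## 7. The upper bound, and Theorem 2

We use product states with a squeezed field, as in [LL].

**The field state.** Let $\rho\ge0$ be bounded with compact support. Write $P\rho P=\sum_it_i^2|\varphi_i\rangle\langle\varphi_i|$ with real orthonormal $\varphi_i$ and $t_i>0$. Then $\int\rho A^2=\sum_it_i^2A(\varphi_i)^2$, and this has finite $\mu$-expectation. Take the normalized state

$$\Phi_m\propto\exp\Big(-\frac1{2\sqrt\epsilon}\sum_{i\le m}t_iA(\varphi_i)^2\Big).$$

The measure $\Phi_m^2\mu$ is centered Gaussian. All its variances are at most those of $\mu$. For $i\le m$, the variance of $A(\varphi_i)$ is also at most $\sqrt\epsilon/(2t_i)$. Computing $\mathrm D\Phi_m$ gives $\langle\tau H_f\rangle=\frac12\sum_{i\le m}t_i^2\langle A(\varphi_i)^2\rangle$. Hence

$$\limsup_{m\to\infty}\Big\langle\tau H_f+\tfrac12\int\rho A^2\Big\rangle_{\Phi_m}\le\frac{\sqrt\epsilon}2\sum_it_i=\frac{\sqrt\epsilon}2\|\sqrt\rho\,P\|_{\rm tr}.\tag{11}$$

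**Fixed $N$.** Take $\psi,a\in C_c^\infty$ within $\delta$ of the infimum (1). Choose a real Schwartz function $f$ with $\hat f$ compactly supported, such that

$$f^2\ge\sqrt{\rho_\psi},\qquad\int f^2\le\int\sqrt{\rho_\psi}+\delta .$$

To obtain $f$, add to $\rho_\psi^{1/4}$ a small bump that is positive on its support, and convolve with a band-limited approximate identity.

Let $R=b^{-2/7}$, which tends to infinity, and put $f_R=f(\cdot/R)$. Then $\|f_RP\|_{\rm HS}^2=\nu R^3\int f^2$. With $P(k)$ the symbol of $P$,

$$\|(1-P)f_RP\|_{\rm HS}^2=\frac{R^3}{(2\pi)^3}\iint|\hat f(k')|^2\operatorname{tr}\big[(1-P(k+k'/R))P(k)\big]\,dk\,dk' .$$

This is $o(R^3)$ by dominated convergence. For large $R$,

$$f_R^2P=(f_RP)^2+f_R1_{\{\omega\le2\}}(1-P)f_RP .$$

It follows that $\|f_R^2P\|_{\rm tr}\le\nu R^3(\int f^2+o(1))$.

Let $\psi_R$ be the normalized dilation of $\psi$ by $R$. Its density satisfies $\sqrt\rho\le R^{-3/2}f_R^2$. For this density, the right side of (11) is at most $bR^{3/2}(\int f^2+o(1))$, and $bR^{3/2}=R^{-2}$.

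Cut off $R^{-1}a(\cdot/R)$ smoothly to frequencies in the unit ball. This changes it by $o(1/R)$ uniformly. Shift the field by the result, as in (5), and use the state $\psi_R\otimes\Phi_m$. Terms linear in $A$ have zero expectation. The classical field energy and the Coulomb energy are both $O(\tau/R)=o(R^{-2})$. Thus

$$\inf\sigma(h_N)\le b^{4/7}(F_N+2\delta+o(1)).$$

This proves $\limsup_{\Lambda\to\infty}E_N/\Sigma\le F_N$ for each fixed $N$.

**Uniformity in $N$.** We have $E_{N+M}\le E_N+E_M$. To see this, take two states in the polynomial core, translate one of them far away (particles and field), and multiply them. All mixed Wick contractions and mixed gradient terms tend to zero by the Riemann–Lebesgue lemma. The mutual Coulomb energy also tends to zero. The particle supports are disjoint, so antisymmetrization does not change the energy.

Choose $M$ with $F_M\le(1+\delta)Me_\infty$. For $N\ge MF_1/(\delta e_\infty)$,

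$$E_N\le\frac NME_M+ME_1\le(1+o(1))(1+2\delta)\Sigma Ne_\infty\le(1+o(1))(1+2\delta)\Sigma F_N,$$

where $o(1)$ does not depend on $N$. Only finitely many $N$ remain, and they are covered above. This completes the proof of Theorem 1. ∎

**Proof of Theorem 2.** Part (b) follows from Theorem 1 and Lemma 4. For $N\ge2$, grouping the particles in pairs gives

$$F_N\le N\big(F_1-\tfrac13(2F_1-F_2)\big).$$

Since $F_2<2F_1$, Theorem 1 gives (a). ∎

## 8. Proof of Theorem 3

We guide the electron along a long, thin tube of twisted magnetic flux. The fluctuating field is absorbed into a phase, at a field energy proportional to the length of the tube.

We keep the units of Section 2. Fix an integer $n\ge3$; constants depend on $n$ and $\alpha$. Let $t>0$ be small, write $x=(t^2y,z)$ with $y\in\mathbb R^2$, and put

$$a^0(x)=\big(t^{-2}y_2,\,-t^{-2}y_1,\,t^{-1}(|y|^2-1)\big).$$

Then

$$t^2\sigma\cdot(p+a^0+A)=D_0+tM+t^2\big[\sigma_3p_z+\sigma\cdot A(t^2y,z)\big],$$

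where $D_0=\sigma_1(p_{y_1}+y_2)+\sigma_2(p_{y_2}-y_1)$ and $M=\sigma_3(|y|^2-1)$.

**The transverse problem.** Let $\mathcal G$ be the space of polynomial spinors times $e^{-|y|^2/2}$, and let $w=y_1+iy_2$. On the polynomial parts, $D_0$ acts by

$$(F_+,F_-)\mapsto-2i\big((\partial_w-\bar w)F_-,\ \partial_{\bar w}F_+\big).$$

Its kernel $\mathcal K$ in $\mathcal G$ is spanned by the orthonormal spin-up states $\phi_m\propto w^me^{-|y|^2/2}$, $m\ge0$.

The operator $D_0$ is symmetric and preserves each finite-dimensional space $\{\deg F_+\le d,\ \deg F_-\le d-1\}$. Hence $\mathcal G=\mathcal K\oplus D_0\mathcal G$. Since $\langle\phi_m,M\phi_{m'}\rangle=m\delta_{mm'}$, every $F\in\mathcal G$ can be written, linearly in $F$, as

$$F=D_0u+Mv+c\,\phi_0,\qquad u\in\mathcal G,\ v\in\mathcal K,\ c\in\mathbb C.\tag{12}$$

**A formal solution.** Let $\mathcal R$ be the algebra of complex polynomials in the derivatives $\partial^\gamma A_i(0,z)$. Replace $A(t^2y,z)$ by its Taylor series. We construct formal power series in $t$, namely $\phi=\phi_0+O(t)$ with coefficients in $\mathcal R\otimes\mathcal G$ and $k$ with coefficients in $\mathcal R$, such that

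$$\big(D_0+tM+t^2[\sigma_3(p_z+k)+\sigma\cdot A(t^2y,z)]\big)\phi=0.\tag{13}$$

Since $M\phi_0\perp\mathcal K$, we have $M\phi_0=D_0u_1$ for some $u_1\in\mathcal G$. The choice $\phi=\phi_0-tu_1$, $k=0$ leaves an error $O(t^2)$.

Suppose the error is $t^mF+O(t^{m+1})$ with $m\ge2$. Decompose $F$ by (12). Subtract $t^mu+t^{m-1}v$ from $\phi$, and $t^{m-2}c$ from $k$. The error becomes $O(t^{m+1})$. Induction gives (13).

We can make $k$ real. Let $J=\langle\phi,\sigma_3\phi\rangle_{L^2(dy)}=1+O(t)$. Pairing (13) with $\phi$ and taking imaginary parts gives $\operatorname{Im}k=\partial_zJ/(2J)$. So $(J^{-1/2}\phi,\operatorname{Re}k)$ also solves (13), and we use this pair.

**The trial state.** Truncate both series after the order $t^n$. All derivatives of $A$ are stationary and have moments of every order. By Taylor's theorem, the left side of (13) now has norm at most $Ct^{n+1}$ in $L^2(dy\,d\mu)$, uniformly in $z$. The norm of $\phi$ in this space is $1+O(t)$.

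Take $R\ge1$ and a nonzero $\zeta\in C_c^\infty(-1,1)$, and set

$$\Psi=\zeta(z/R)\,e^{i\Theta(z)}\phi(y,z),\qquad\Theta(z)=\int_0^zk(z')\,dz' .$$

Since $\Theta$ is real,

$$\|\sigma\cdot(p+a^0+A)\Psi\|\le C(t^{n-1}+R^{-1})\|\Psi\| .$$

For $f\in\mathfrak h$, the derivative $\langle f,\mathrm D\Theta(z)\rangle$ is a finite sum of terms $\int_0^zg(z')\,\partial^\gamma f_i(0,z')\,dz'$ with $g\in\mathcal R$. Plancherel in $z$ and Cauchy–Schwarz in the bounded transverse frequencies give $\int|\partial^\gamma f(0,z)|^2dz\le C\|f\|^2$. Hence

$$\|\mathrm D\Theta(z)\|^2\le C\sum_g\int_{-R}^R|g|^2\qquad(|z|\le R).$$

The moments of $g$, $\phi$ and $\mathrm D\phi$ are bounded uniformly in $z$ and $t\le1$. Therefore

$$\langle\Psi,H_f\Psi\rangle\le CR\|\Psi\|^2 .$$

**Creating the tube.** Choose a real Schwartz function $\theta$ with $\operatorname{supp}\hat\theta\subset[-\frac12,\frac12]$ and $|\theta(s)-1|\le C|s|^n$. For example, multiply a function with this Fourier support, equal to $1$ at $0$, by a Taylor polynomial of its reciprocal. Put

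$$a=a^0\,\theta(x_1)\theta(x_2)\theta(tz/R).$$

This field is Schwartz, with Fourier support in the unit ball. As a polynomial in $x$, $a^0$ has coefficients $O(t^{-5})$. Thus

$$\|a\|_2^2\le Ct^{-11}R,\qquad\|(a-a^0)\Psi\|\le Ct^{n-2}\|\Psi\| .$$

Shifting the field by $a$ and using (5), we obtain

$$\Lambda^{-2}E^{\rm P}\le C\big(t^{2n-4}+R^{-2}+\Lambda^{-1}t^{-11}R\big).$$

Choose $R=\Lambda^{1/3}$ and $t=\Lambda^{-1/(3n-6)}$. Then $E^{\rm P}\le C\Lambda^{4/3+11/(3n-6)}$. Since $n$ is arbitrary, Theorem 3 follows. ∎
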